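\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\div}{\operatorname{div}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Om}{\Omega}
\newcommand{\dH}{\dot{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}_\Omega}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\xh}{x_{\rm h}}
\newcommand{\n}[1]{\left\|#1\right\|}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title[Sharp decay for the rotating Navier--Stokes equations]
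{An elementary proof of the sharp decay estimates for the rotating Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fujii, Li and Xu recently found the optimal $L^p$ decay rates of global solutions to the three-dimensional Navier--Stokes equations with the Coriolis force. We give a short self-contained proof of their upper and lower bounds, including existence and uniqueness of the solution. Because the Coriolis phase is linear on spheres, the linear estimate reduces to averaging $\sin|z|/|z|$ over a line segment, which takes one integration by parts. The lower bounds follow from the Plancherel and H\"older inequalities, and a single fixed point in $L^4$ controls all derivatives of the nonlinear solution. No stationary phase, Besov spaces or Fourier splitting are needed.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
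We study the large time behavior of a viscous incompressible fluid that fills $\R^3$ and rotates about the axis $e_3=(0,0,1)$. Its velocity $u$ and pressure $P$ obey
\begin{equation}\label{eq:NS}
\begin{cases}
\partial_t u-\Delta u+\Om e_3\times u+(u\cdot\nabla)u+\nabla P=0, & t>0,\ x\in\R^3,\\
\div u=0, & t\geq0,\ x\in\R^3,\\
u(0,x)=u_0(x), & x\in\R^3,
\end{cases}
\end{equation}
where $\Om\in\R$ is the Coriolis parameter. Fast rotation is known to give global solutions for large data; see \cite{BMN} for periodic flows and \cite{CDGG,IT} for the whole space. The decay of these solutions was studied in \cite{ET,Yos,FLX}.

Let $\mathbb P(\xi)$ be the projection onto the plane orthogonal to $\xi$, let $R(\xi)z:=|\xi|^{-1}\xi\times z$, and put
\[
S(\tau,\xi):=\sum_\pm e^{\pm i\tau\frac{\xi_3}{|\xi|}}P_\pm(\xi),
\qquad
P_\pm(\xi):=\frac12\big(\mathbb P(\xi)\pm iR(\xi)\big).
\]
The matrix $S(\tau,\xi)$ is $\mathbb P(\xi)$ followed by a rotation of that plane. We denote the corresponding Fourier multiplier by $S(\tau)$. The Stokes--Coriolis semigroup, with the Helmholtz projection included, is $\cT(t):=e^{t\Delta}S(\Om t)$; see \cite{HS}. A mild solution of \eqref{eq:NS} is a solution of
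\begin{equation}\label{eq:mild}
u(t)=\cT(t)u_0-\cN[u,u](t),
\qquad
\cN[u,w](t):=\int_0^t\cT(t-s)\div(u\otimes w)(s)\,ds.
\end{equation}

Write $\jb\tau:=1+|\tau|$. For frequency localized data, $S(\tau)$ decays like $\jb\tau^{-1}$ in $L^\infty$, as shown by Koh--Lee--Takada \cite{KLT}. Interpolation with $L^2$ gives the factor $\jb\tau^{-(1-\frac2p)}$ in $L^p$, which Egashira--Takada \cite{ET} and Yoshizawa \cite{Yos} carried over to \eqref{eq:NS}. Fujii--Li--Xu \cite{FLX} discovered that the true factor is
\[
\cD_p(\tau):=
\begin{cases}
\jb\tau^{-\frac32(1-\frac2p)} & (2\leq p<4),\\
\jb\tau^{-\frac34}\big(\log(e+|\tau|)\big)^{\frac14} & (p=4),\\
\jb\tau^{-(1-\frac1p)} & (4<p\leq\infty).
\end{cases}
\]
Their proof cuts frequency space into dyadic layers around the two sets where the Hessian of $\xi_3/|\xi|$ degenerates, and applies three-dimensional stationary phase uniformly on the rescaled layers. The lower bounds come from asymptotic expansions, with separate arguments for $p<4$, $p=4$ and $p>4$. The nonlinear part uses Besov product estimates, the existence theory of \cite{IT} and the Fourier splitting method of \cite{SW}. The later work \cite{FL} on rotating MHD quotes the linear estimates of \cite{FLX}, and we know of no other proof of them.

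The purpose of this paper is to prove the three main theorems of \cite{FLX} without these tools. The first concerns integrable data of critical regularity.

\begin{thm}\label{thm:1}
Let $u_0\in\dH^{\frac12}(\R^3)\cap L^1(\R^3)$ be divergence free. There is $\Om_0=\Om_0(u_0)>0$ such that, for $|\Om|\geq\Om_0$, problem \eqref{eq:NS} has a mild solution
\[
u\in C([0,\infty);H^{\frac12}(\R^3))\cap C((0,\infty);L^\infty(\R^3)),
\]
which is unique in $C([0,\infty);H^{\frac12}(\R^3))$. For all $2\leq p\leq\infty$ and $m\in\N\cup\{0\}$,
\[
\n{\nabla^mu(t)}_{L^p}=o\Big(t^{-\frac32(1-\frac1p)-\frac m2}\cD_p(\Om t)\Big)
\qquad\text{as }t\to\infty.
\]
\end{thm}

A finite first moment gives a further factor $t^{-\frac12}$.

\begin{thm}\label{thm:2}
In Theorem \ref{thm:1}, suppose also that $|x|u_0\in L^1(\R^3)$. Then there is $C=C(m,p,u_0)$ such that
\begin{align*}
\n{\nabla^mu(t)}_{L^p}&\leq Ct^{-\frac32(1-\frac1p)-\frac{m+1}2}\cD_p(\Om t),\\
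\n{\nabla^mu(t)}_{L^{4,\infty}}&\leq Ct^{-\frac98-\frac{m+1}2}\jb{\Om t}^{-\frac34}
\end{align*}
for all $t>0$ and $|\Om|\geq\Om_0$.
\end{thm}

These rates are attained.

\begin{thm}\label{thm:3}
Let $2\leq p\leq\infty$, $m\in\N\cup\{0\}$ and $\phi(x):=e^{-|x|^2/4}(x_2,-x_1,0)$. There are $\varepsilon_0,c>0$, depending only on $p$ and $m$, such that for $0<\varepsilon\leq\varepsilon_0$ and $\Om\in\R$ the datum $u_0=\varepsilon\phi$ generates a global mild solution with
\begin{align*}
\n{\nabla^mu(t)}_{L^p}&\geq c\varepsilon t^{-\frac32(1-\frac1p)-\frac{m+1}2}\cD_p(\Om t),\\
\n{\nabla^mu(t)}_{L^{4,\infty}}&\geq c\varepsilon t^{-\frac98-\frac{m+1}2}\jb{\Om t}^{-\frac34}
\end{align*}
for all $t\geq1$.
\end{thm}

\begin{rem}
In \cite{FLX}, Theorem \ref{thm:2} is stated for $t\geq1$, and Theorem \ref{thm:3} for $\Om=1$, $m=0$ and large $t$. The wider ranges above cost nothing extra.
\end{rem}

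Let us describe the argument and its sources. On the sphere $\xi=r\omega$, $|\omega|=1$, the phase $x\cdot\xi+\tau\xi_3/|\xi|$ equals $(rx+\tau e_3)\cdot\omega$. The angular integral is therefore explicit:
\begin{equation}\label{eq:sphere}
\frac1{4\pi}\int_{\mathbb S^2}e^{i(rx+\tau e_3)\cdot\omega}\,d\omega
=\frac{\sin|rx+\tau e_3|}{|rx+\tau e_3|}.
\end{equation}
The identity itself is classical. Its case $x=0$ was used by Guo--Huang--Pausader--Widmayer \cite[Remark 4.2]{GHPW} to see that the $L^\infty$ rate is optimal, and explicit formulas for linear rotating flows go back to Sobolev \cite{Sob}; see also \cite{Mas}. \emph{Our main observation is that one integration by parts in $r$ confines each level set of the radial average of \eqref{eq:sphere} to two elementary solids of revolution, whose volumes give the sharp weak $L^4$ bound.} Every $L^p$ rate then follows from the layer-cake formula, which \cite{FLX} uses for $p=4$. For the lower bounds we keep the datum of \cite{FLX} and the equatorial frequency layers from its upper bound. We only need to know that each layer has its $L^2$ mass in a box of known volume.

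The nonlinear solution is built by Kato's method \cite{Kat}, in a norm that sums all derivatives. Analytic norms of this kind are a standard device \cite{FT,GK}, and Oliver--Titi \cite{OT} applied them to the decay of higher derivatives. On the time interval $[t/2,t]$ we place both factors of $u\otimes u$ in $L^4$. This idea is used in \cite{FLX} for $p=\infty$, and it turns out to cover all $p$ at once.

Section \ref{sec:pre} contains the notation and the estimates that do not involve dispersion. Section \ref{sec:lin} proves the linear upper and lower bounds, and Section \ref{sec:non} proves the three theorems.

\section{Preliminaries}\label{sec:pre}
Besides basic measure theory and Fourier analysis, we use the Riesz--Thorin theorem and the following Sobolev embeddings on $\R^3$:
\[
\dH^{\frac12}\subset L^3,\qquad \dH^{\frac34}\subset L^4,\qquad L^{\frac65}\subset\dH^{-1},\qquad H^2\subset L^\infty,
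\]
together with $\n f_{L^\infty}\leq C\n f_{L^4}^{1/4}\n{\nabla f}_{L^4}^{3/4}$. The positive constants $C$ and $c$ may depend on $p$ and $m$, but never on $t$, $\tau$, $\Om$ or $u_0$. We write $\xh=(x_1,x_2)$ and $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$, and $G_t$ is the kernel of $e^{t\Delta}$.

\subsection{Function spaces}
We equip $L^{4,\infty}$ with the norm
\[
\n f_{L^{4,\infty}}:=\sup_{0<|E|<\infty}|E|^{-\frac14}\n f_{L^2(E)},
\]
which is equivalent to $\sup_{\lambda>0}\lambda|\{|f|>\lambda\}|^{\frac14}$; see \cite[Exercise 1.1.12]{Gra}. From now on, $Y$ denotes one of the following spaces:
\begin{itemize}
\item $Y=L^p$ with $2\leq p\leq\infty$, and then $\cD_Y:=\cD_p$;
\item $Y=L^{4,\infty}$, and then $p:=4$ and $\cD_Y(\tau):=\jb\tau^{-\frac34}$.
\end{itemize}
In both cases the norm of $Y$ behaves like that of $L^p$ under affine changes of variables and satisfies Minkowski's integral inequality. Moreover,
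\begin{equation}\label{eq:Y}
\n{f*g}_Y\leq\n f_Y\n g_{L^1},
\qquad
|E|^{\frac1p-\frac12}\n f_{L^2(E)}\leq\n f_Y\leq\n f_{L^p}.
\end{equation}
The function $\cD_Y$ is nonincreasing in $|\tau|$, and
\begin{equation}\label{eq:D}
\jb\tau^{-1}\leq\cD_Y(\tau)\leq1,
\qquad
\cD_Y(\tau/2)\leq2\cD_Y(\tau).
\end{equation}

For $1\leq q\leq\infty$ and $t\geq0$, we set
\[
\n f_{q,t}:=\sum_{\alpha}\frac{t^{|\alpha|/2}}{\alpha!}\n{\partial^\alpha f}_{L^q},
\]
where $\alpha$ runs over all multi-indices. In particular, $\n f_{q,0}=\n f_{L^q}$.

\begin{lemm}\label{lemm:norm}
For $s\geq0$ and $t,\sigma>0$, we have
\begin{align}
\n{f\otimes g}_{2,t}&\leq\n f_{4,t}\n g_{4,t},\label{eq:prod}\\
\n{\nabla^mf}_Y&\leq Ct^{-\frac32(\frac12-\frac1p)-\frac m2}\n f_{2,t},\label{eq:sob}\\
\n{e^{\sigma\Delta}f}_{q,t}&\leq C\n f_{q,s}\qquad\text{if }t\leq s+4\sigma.\label{eq:heat}
\end{align}
\end{lemm}
\begin{proof}
The Leibniz rule and H\"older's inequality give \eqref{eq:prod}. For \eqref{eq:sob}, apply $H^{m+2}\subset W^{m,p}$ to $f(\sqrt t\,\cdot)$. If $t\leq s+4\sigma$, then $\sqrt t\leq\sqrt{4\sigma}+\sqrt s$, and the binomial theorem gives
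\[
\frac{t^{|\alpha|/2}}{\alpha!}\leq\sum_{\beta+\gamma=\alpha}\frac{(4\sigma)^{|\beta|/2}}{\beta!}\frac{s^{|\gamma|/2}}{\gamma!}.
\]
Since $\partial^{\beta+\gamma}(G_\sigma*f)=\partial^\beta G_\sigma*\partial^\gamma f$, we obtain \eqref{eq:heat} with the constant $\n{G_\sigma}_{1,4\sigma}=\n{G_1}_{1,4}$. To see that it is finite, let $|\beta|=n\geq1$, write $G_1$ as the convolution of $n$ copies of $G_{1/n}$, and put one derivative on each copy. This gives $\n{\partial^\beta G_1}_{L^1}\leq(C\sqrt n)^n$, so $\n{G_1}_{1,4}\leq1+\sum_{n\geq1}(6C\sqrt n)^n/n!<\infty$.
\end{proof}

\subsection{Estimates without dispersion}
Since $S(\tau,\xi)$ has operator norm $1$, the Plancherel theorem gives
\begin{equation}\label{eq:L2}
\n{e^{\sigma\Delta}S(\tau)\div F}_{\dH^a}\leq C\sigma^{-\frac{1+a}2}\n F_{L^2},
\qquad 0\leq a\leq1.
\end{equation}

\begin{lemm}\label{lemm:duh}
For $0\leq s<t$, we have
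\begin{align}
\n{\cT(t-s)\div F}_{2,t}&\leq C(t-s)^{-\frac12}\n F_{2,s},\label{eq:22}\\
\n{\cT(t-s)\div F}_{4,t}&\leq C(t-s)^{-\frac78}\n F_{2,s}.\label{eq:24}
\end{align}
For time dependent $F$, with all time norms taken on $(0,T)$ and $0<T\leq\infty$,
\begin{equation}\label{eq:L2L2}
\n{\int_0^t\cT(t-s)\div F(s)\,ds}_{L^2_tL^2_x}
\leq C\min\Big\{\n F_{L^1_tL^2_x},\ \n F_{L^2_tL^{6/5}_x}\Big\}.
\end{equation}
\end{lemm}
\begin{proof}
Write $\cT(t-s)=e^{\sigma\Delta}e^{\sigma\Delta}S(\Om(t-s))$ with $\sigma=(t-s)/2$. Remove the first factor by \eqref{eq:heat}, and apply \eqref{eq:L2} to each $\partial^\alpha F$ with $a=0$ or $a=3/4$. This proves \eqref{eq:22} and \eqref{eq:24}.

The Fourier transform of the integral in \eqref{eq:L2L2} is bounded by $\int_0^t|\xi|e^{-(t-s)|\xi|^2}|\widehat F(s,\xi)|\,ds$. By Young's inequality in time, its $L^2_t$ norm is at most $\|\widehat F(\cdot,\xi)\|_{L^1_t}$, and also at most $|\xi|^{-1}\|\widehat F(\cdot,\xi)\|_{L^2_t}$. Now take the $L^2_\xi$ norm, using Minkowski's inequality for the first bound and $L^{\frac65}\subset\dH^{-1}$ for the second.
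\end{proof}

\section{Linear analysis}\label{sec:lin}
\subsection{Refined decay estimates}
The upper bounds for the linear flow are as follows.

\begin{thm}\label{thm:lin}
Let $m\in\N\cup\{0\}$, $t>0$ and $\tau,\Om\in\R$.
\begin{itemize}
\item[(1)] For $f\in L^1(\R^3)$,
\[
\n{\nabla^me^{t\Delta}S(\tau)f}_Y\leq Ct^{-\frac32(1-\frac1p)-\frac m2}\cD_Y(\tau)\n f_{L^1}.
\]
\item[(2)] For divergence free $u_0\in L^1(\R^3)$,
\[
\n{\nabla^m\cT(t)u_0}_Y\leq Ct^{-\frac32(1-\frac1p)-\frac m2}\cD_Y(\Om t)
\int_{\R^3}\min\Big\{1,\frac{|y|}{\sqrt t}\Big\}|u_0(y)|\,dy.
\]
\end{itemize}
\end{thm}

All of the dispersion is contained in the mean value of $\sin|z|/|z|$ over the segment from $\tau e_3$ to $\tau e_3+x$, namely
\[
M_\tau(x):=\int_0^1\frac{\sin|rx+\tau e_3|}{|rx+\tau e_3|}\,dr.
\]

\begin{prop}\label{prop:M}
For $\tau\neq0$, we have $\n{M_\tau}_{L^\infty}\leq12|\tau|^{-1}$ and $\n{M_\tau}_{L^{4,\infty}}\leq C|\tau|^{-\frac34}$.
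\end{prop}
\begin{proof}
Since $M_{-\tau}(x)=M_\tau(-x)$, we may assume $\tau>0$. We discard the null set where $\xh=0$ or $x_3=0$.

\noindent{\it Step 1. Pointwise bounds.}
Put $d:=\tau|\xh|/|x|$, $s_0:=\tau x_3/|x|$ and $\rho(s):=\sqrt{d^2+s^2}$. Then $|rx+\tau e_3|=\rho(s_0+r|x|)$, so
\begin{equation}\label{eq:seg}
M_\tau(x)=\frac1{|x|}\int_{s_0}^{s_0+|x|}\frac{\sin\rho(s)}{\rho(s)}\,ds.
\end{equation}
Because $\rho'=s/\rho$, integration by parts gives, for $0<a<b$,
\begin{equation}\label{eq:ibp}
\left|\int_a^b\frac{\sin\rho}{\rho}\,ds\right|
=\left|\int_a^b\frac{(\cos\rho)'}{s}\,ds\right|
\leq\frac1a+\frac1b+\int_a^b\frac{ds}{s^2}=\frac2a.
\end{equation}
By symmetry the same bound holds on $[-b,-a]$. Choose $a=\max\{1,d\}^{\frac12}$. Then $|\sin\rho|/\rho\leq a^{-2}$, so the part of the integral in \eqref{eq:seg} with $|s|\leq a$ is also at most $2/a$ in modulus. Hence $|M_\tau(x)|\leq6/(a|x|)$, that is,
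\begin{equation}\label{eq:pt1}
|M_\tau(x)|\leq6\min\Big\{|x|^{-1},\ (\tau|x||\xh|)^{-\frac12}\Big\}.
\end{equation}
This gives $|M_\tau(x)|\leq12/\tau$ when $|x|\geq\tau/2$. When $|x|\leq\tau/2$, we have $|rx+\tau e_3|\geq\tau/2$ and so $|M_\tau(x)|\leq2/\tau$. The $L^\infty$ bound is proved.

If $\tau|x_3|\geq2|x|^2$, then $|s_0|\geq2|x|$, and $|s|\geq|s_0|/2$ throughout \eqref{eq:seg}. In this case \eqref{eq:ibp} gives $|M_\tau(x)|\leq4/(\tau|x_3|)$. Multiplying by the $L^\infty$ bound, we get
\begin{equation}\label{eq:pt2}
|M_\tau(x)|^2\leq\frac{48}{\tau^2|x_3|}\qquad\text{if }\tau|x_3|\geq2|x|^2.
\end{equation}

\noindent{\it Step 2. The level sets.}
Suppose that $|M_\tau(x)|>\lambda>0$, and put $A:=48/(\tau\lambda^2)$. By \eqref{eq:pt1}, $|x||\xh|\leq A$. There are three cases.
\begin{itemize}
\item If $\tau|x_3|\geq2|x|^2$, then $|x_3|\leq A/\tau$ by \eqref{eq:pt2}.
\item If $\tau|x_3|<2|x|^2$ and $|x_3|\leq|\xh|$, then $\tau|x_3|\leq4|\xh|^2\leq4A$.
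\item If $\tau|x_3|<2|x|^2$ and $|x_3|>|\xh|$, then $|x_3|\geq\tau/4$.
\end{itemize}
Consequently,
\[
\{|M_\tau|>\lambda\}\subset
\Big\{|\xh|^2\leq A,\ |x_3|\leq\frac{4A}\tau\Big\}
\cup
\Big\{|\xh|\leq\frac A{|x_3|},\ |x_3|\geq\frac\tau4\Big\}.
\]
Each of these two solids has volume $8\pi A^2/\tau=C\tau^{-3}\lambda^{-4}$, which proves the weak $L^4$ bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lin}]
(1) The symbol $S(\tau,\cdot)$ is homogeneous of degree zero, so by scaling we may take $t=3$. Then
\[
\nabla^me^{3\Delta}S(\tau)f=K_\tau*\nabla^mG_1*f,
\qquad
\widehat{K_\tau}(\xi):=e^{-2|\xi|^2}S(\tau,\xi),
\]
and by \eqref{eq:Y} it is enough to show $\n{K_\tau}_Y\leq C\cD_Y(\tau)$. We factor $K_\tau=\sum_\pm\Gamma_\pm*k_{\pm\tau}$, where
\[
\widehat{\Gamma_\pm}(\xi):=|\xi|^2P_\pm(\xi)e^{-|\xi|^2},
\qquad
\widehat{k_\tau}(\xi):=|\xi|^{-2}e^{-|\xi|^2}e^{i\tau\frac{\xi_3}{|\xi|}}.
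\]
The function $|\xi|^2P_\pm(\xi)$ is $C^1$ with bounded second derivatives. Thus $\widehat{\Gamma_\pm}\in H^2$, and $\Gamma_\pm\in L^1$ by the Cauchy--Schwarz inequality. The right-hand side of \eqref{eq:sphere} equals $\partial_r(rM_\tau(rx))$, so polar coordinates give
\[
k_\tau(x)=\frac1{2\pi^2}\int_0^\infty e^{-r^2}\partial_r\big(rM_\tau(rx)\big)\,dr
=\frac1{\pi^2}\int_0^\infty r^2e^{-r^2}M_\tau(rx)\,dr.
\]
Since $\n{M_\tau(r\,\cdot)}_{L^{4,\infty}}=r^{-\frac34}\n{M_\tau}_{L^{4,\infty}}$, both bounds of Proposition \ref{prop:M} pass to $k_\tau$, and then to $K_\tau$. In addition, $K_\tau$ is bounded in $L^2\cap L^\infty$ uniformly in $\tau$, because $|\widehat{K_\tau}|\leq Ce^{-2|\xi|^2}$. Therefore, for some $C_0\geq1$,
\[
\n{K_\tau}_{L^2}\leq C_0,\qquad
\n{K_\tau}_{L^{4,\infty}}\leq C_0\jb\tau^{-\frac34},\qquad
\n{K_\tau}_{L^\infty}\leq C_0\jb\tau^{-1}.
\]
It remains to treat $Y=L^p$ with $2<p<\infty$. The set $\{|K_\tau|>\lambda\}$ has measure at most $C\min\{\lambda^{-2},\jb\tau^{-3}\lambda^{-4}\}$, and it is null for $\lambda>C_0\jb\tau^{-1}$. Hence
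\[
\n{K_\tau}_{L^p}^p
\leq C\int_0^{\jb\tau^{-3/2}}\lambda^{p-3}\,d\lambda
+C\jb\tau^{-3}\int_{\jb\tau^{-3/2}}^{C_0\jb\tau^{-1}}\lambda^{p-5}\,d\lambda.
\]
Up to a constant, this is at most $\jb\tau^{3-\frac{3p}2}$ if $p<4$, $\jb\tau^{-3}\log(e+|\tau|)$ if $p=4$, and $\jb\tau^{1-p}$ if $p>4$. These are the three values of $\cD_p(\tau)^p$.

(2) The function $\widehat{u_0}$ is continuous, and $\omega\cdot\widehat{u_0}(r\omega)=0$ for all $r>0$ and $\omega\in\mathbb S^2$. Letting $r\to0$, we find $\int u_0\,dy=0$. It follows that
\begin{align*}
\big\|e^{\frac t2\Delta}u_0\big\|_{L^1}
&\leq\int_{\R^3}\n{G_{t/2}(\cdot-y)-G_{t/2}}_{L^1}|u_0(y)|\,dy\\
&\leq C\int_{\R^3}\min\Big\{1,\frac{|y|}{\sqrt t}\Big\}|u_0(y)|\,dy.
\end{align*}
Now apply (1) at time $t/2$, with $\tau=\Om t$ and $f=e^{\frac t2\Delta}u_0$.
\end{proof}

\subsection{Sharpness of decay rates}
We next prove the matching lower bound for the field $\phi$ of Theorem \ref{thm:3}.

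\begin{thm}\label{thm:low}
For $m\in\N\cup\{0\}$, $t>0$ and $\Om\in\R$,
\[
\n{\nabla^m\cT(t)\phi}_Y\geq c(1+t)^{-\frac32(1-\frac1p)-\frac{m+1}2}\cD_Y(\Om t).
\]
\end{thm}
\begin{proof}
Let $\xi^\perp:=(\xi_2,-\xi_1,0)$, and define $U_\tau$ by
\[
\widehat{U_\tau}(\xi):=\xi_1^me^{-|\xi|^2}S(\tau,\xi)\xi^\perp.
\]
Since $\widehat\phi$ is a nonzero multiple of $e^{-|\xi|^2}\xi^\perp$, the function $\partial_1^m\cT(t)\phi$ is a fixed nonzero multiple of $(1+t)^{-2-\frac m2}U_{\Om t}(x/\sqrt{1+t})$. So we have to prove $\n{U_\tau}_Y\geq c\cD_Y(\tau)$.

\noindent{\it Step 1. A single layer.}
Fix a nonzero $\chi\in C_c^\infty((1,2)^3)$. For integers $j$ with $1\leq2^j\leq\jb\tau$, put
\[
\chi_j(\xi):=\chi(\xi_{\rm h},2^j\xi_3),
\qquad
\widehat{f_j}(\eta):=\chi(\eta)\widehat{U_\tau}(\eta_{\rm h},2^{-j}\eta_3),
\]
so that $\chi_j(D)U_\tau(x)=2^{-j}f_j(\xh,2^{-j}x_3)$. As $\xi^\perp$ is orthogonal to $\xi$, we have $|S(\tau,\xi)\xi^\perp|=|\xi_{\rm h}|$, and thus $|\widehat{f_j}|\geq c|\chi|$. In the variable $\eta$, the phase $\tau\xi_3/|\xi|$ reads $2^{-j}\tau\eta_3(|\eta_{\rm h}|^2+4^{-j}\eta_3^2)^{-\frac12}$. The remaining factors are bounded in $C^1$ on $(1,2)^3$, uniformly in $j$. Hence $|\nabla\widehat{f_j}|\leq C(1+2^{-j}|\tau|)\leq C2^{-j}\jb\tau$. By the Plancherel theorem,
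\[
\n{f_j}_{L^2}\geq c_1,\qquad\n{|x|f_j}_{L^2}\leq C_12^{-j}\jb\tau,
\]
with $c_1,C_1>0$ independent of $j$ and $\tau$.

Let $B$ be the ball of radius $2C_1c_1^{-1}2^{-j}\jb\tau$ about the origin. The $L^2$ norm of $f_j$ outside $B$ is at most $c_1/2$, so $\n{f_j}_{L^2(B)}\geq c_1/2$. By \eqref{eq:Y}, $\n{f_j}_Y\geq c|B|^{\frac1p-\frac12}$. Therefore
\begin{equation}\label{eq:layer}
\n{\chi_j(D)U_\tau}_Y=2^{-(1-\frac1p)j}\n{f_j}_Y
\geq c\,2^{(\frac12-\frac2p)j}\jb\tau^{-\frac32(1-\frac2p)}.
\end{equation}

\noindent{\it Step 2. The choice of layers.}
The kernels of the operators $\chi_j(D)$ all have the same $L^1$ norm, so $\n{\chi_j(D)f}_Y\leq C\n f_Y$. If $p<4$ or $Y=L^{4,\infty}$, the claim follows from \eqref{eq:layer} with $j=0$. If $p>4$, it follows by taking $\jb\tau/2<2^j\leq\jb\tau$.

For $Y=L^4$ we use all the layers. The map $f\mapsto(\chi_j(D)f)_j$ is bounded from $L^\infty$ to $\ell^\infty(L^\infty)$. It is also bounded from $L^2$ to $\ell^2(L^2)$, because the $\chi_j$ have disjoint supports. Both bounds are independent of $\tau$. By the Riesz--Thorin theorem and \eqref{eq:layer},
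\[
\n{U_\tau}_{L^4}^4\geq c\sum_{1\leq2^j\leq\jb\tau}\n{\chi_j(D)U_\tau}_{L^4}^4
\geq c\jb\tau^{-3}\log(e+|\tau|).\qedhere
\]
\end{proof}

\section{Nonlinear analysis}\label{sec:non}
Throughout this section, $u_0\in\dH^{\frac12}\cap L^1$ is divergence free, and
\[
v(t):=\cT(t)u_0,\qquad N_0:=\n{u_0}_{L^1}+\n{u_0}_{\dH^{\frac12}}.
\]
Splitting $\widehat{u_0}$ at $|\xi|=1$ shows that $\n{u_0}_{L^2}\leq CN_0$. Let $X$ be the Banach space of all $u\in C((0,\infty);L^4)$ such that
\[
\n u_X:=\sup_{t>0}t^{\frac18}(1+t)^{\frac12}\n{u(t)}_{4,t}<\infty,
\qquad
\lim_{t\to0}t^{\frac18}\n{u(t)}_{4,t}=0.
\]
We begin with global well-posedness.

\begin{lemm}\label{lemm:GWP}
We have $v\in X$, $\n v_X\leq CN_0$, and $\n v_X\to0$ as $|\Om|\to\infty$. There is an absolute constant $\delta_0>0$ such that, if $\n v_X\leq\delta_0$, then \eqref{eq:mild} has a solution
\[
u\in X\cap C([0,\infty);H^{\frac12})\cap C((0,\infty);L^\infty)
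\]
with $\n u_X\leq2\n v_X$. It is the only solution in $C([0,\infty);H^{\frac12})$.
\end{lemm}
\begin{proof}
\noindent{\it Step 1. The linear part.}
By dominated convergence in Fourier space, $v$ belongs to $C([0,\infty);H^{\frac12})\cap C((0,\infty);H^1)$. Put
\[
\beta(t)^2:=\int_{\R^3}(t|\xi|^2)^{\frac14}e^{-t|\xi|^2}|\xi||\widehat{u_0}(\xi)|^2\,d\xi.
\]
Then $\beta(t)\leq CN_0$, and $\beta(t)\to0$ as $t\to0$. By \eqref{eq:heat}, $\n{v(t)}_{4,t}\leq C\|e^{\frac t2\Delta}S(\Om t)u_0\|_{L^4}$. We estimate the last norm either by $\dH^{\frac34}\subset L^4$ or by Theorem \ref{thm:lin}\,(1), and obtain
\begin{equation}\label{eq:v}
\n{v(t)}_{4,t}\leq C\min\Big\{t^{-\frac18}\beta(t),\ N_0t^{-\frac98}\cD_4(\Om t)\Big\}.
\end{equation}
Hence $v\in X$, and for every $0<t_1\leq1$,
\[
\n v_X\leq C\sup_{t\leq t_1}\beta(t)+CN_0t_1^{-1}\cD_4(\Om t_1).
\]
Taking $t_1=1$ gives $\n v_X\leq CN_0$. Letting $|\Om|\to\infty$ and then $t_1\to0$ gives $\n v_X\to0$.

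\noindent{\it Step 2. Existence.}
Let $u,w\in X$. For $0<s\leq t$ we have $(1+s)^{-1}\leq(t/s)^{\frac12}(1+t)^{-\frac12}$. So \eqref{eq:prod} and \eqref{eq:24} yield
\begin{align*}
\n{\cN[u,w](t)}_{4,t}
&\leq C\n u_X\n w_X\int_0^t(t-s)^{-\frac78}s^{-\frac14}(1+s)^{-1}\,ds\\
&\leq Ct^{-\frac18}(1+t)^{-\frac12}\n u_X\n w_X.
\end{align*}
In the same way, \eqref{eq:24} and \eqref{eq:L2} give, for $t\leq1$,
\[
t^{\frac18}\n{\cN[u,w](t)}_{4,t}+\n{\cN[u,w](t)}_{H^{\frac12}}
\leq C\sup_{s\leq t}s^{\frac14}\n{u(s)}_{4,s}\n{w(s)}_{4,s},
\]
which tends to $0$ as $t\to0$. After the substitution $s=\theta t$ in \eqref{eq:mild}, the integrand is continuous in $t>0$ with values in $L^4\cap H^{\frac12}$. Locally in $t$, its norm is dominated by a multiple of $(1-\theta)^{-\frac78}\theta^{-\frac14}$. Thus $\cN[u,w]$ belongs to $X\cap C([0,\infty);H^{\frac12})$, and $\n{\cN[u,w]}_X\leq C\n u_X\n w_X$.

If $\delta_0$ is small, the map $u\mapsto v-\cN[u,u]$ is therefore a contraction of the ball $\n u_X\leq2\n v_X$. Its fixed point lies in $C([0,\infty);H^{\frac12})$. For $t>0$ it is continuous in $L^4$ and locally bounded in $W^{1,4}$, hence continuous in $L^\infty$.

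\noindent{\it Step 3. Uniqueness.}
We use a standard splitting argument; compare \cite{Mon}. Let $u$ and $\tilde u$ be two solutions in $C([0,\infty);H^{\frac12})\subset C([0,\infty);L^2\cap L^3)$, and let $w:=u-\tilde u$. Suppose that $[0,t_0]$, with $0\leq t_0<\infty$, is the largest initial interval on which $w=0$. Given $\kappa>0$, choose $h\in L^3\cap L^\infty$ with $\n{u(t_0)-h}_{L^3}<\kappa$. For small $\sigma>0$, both $u-h$ and $\tilde u-h$ have $L^3$ norm below $\kappa$ on $I:=[t_0,t_0+\sigma]$. We write
\[
u\otimes u-\tilde u\otimes\tilde u
=\big[w\otimes h+h\otimes w\big]+\big[w\otimes(u-h)+(\tilde u-h)\otimes w\big].
\]
Applying the first bound in \eqref{eq:L2L2} to the first bracket and the second bound to the second, we get
\[
\n w_{L^2(I;L^2)}\leq C\big(\sigma^{\frac12}\n h_{L^\infty}+\kappa\big)\n w_{L^2(I;L^2)}.
\]
Choosing first $\kappa$ and then $\sigma$ small gives $w=0$ on $I$, a contradiction.
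\end{proof}

The Duhamel term always decays at the rate of Theorem \ref{thm:2}.

\begin{prop}\label{prop:non}
If the absolute constant $\delta_0$ is small enough, the solution in Lemma \ref{lemm:GWP} satisfies
\[
\n{\nabla^m\cN[u,u](t)}_Y\leq C(N_0^2+N_0^4)\,t^{-\frac32(1-\frac1p)-\frac{m+1}2}\cD_Y(\Om t)
\]
for every $Y$, every $m\in\N\cup\{0\}$ and all $t>0$.
\end{prop}
\begin{proof}
Write $\cN[u,u]=\underline\cN+\overline\cN$, where $\underline\cN(t)$ is the integral over $[0,t/2]$ and $\overline\cN(t)$ is the integral over $[t/2,t]$.

\noindent{\it Step 1. The estimate of $\underline\cN$.}
Since $\n u_X^2\leq4\delta_0\n v_X\leq CN_0$, we have
\[
\n{(u\otimes u)(s)}_{L^2}\leq CN_0s^{-\frac14}(1+s)^{-1}.
\]
The right-hand side is integrable on $(0,\infty)$ and is at most $CN_0s^{-\frac12}$. By \eqref{eq:L2L2} and \eqref{eq:L2}, the norm of $\cN[u,u]$ in $L^2_tL^2_x\cap L^\infty_tL^2_x$ is then at most $CN_0$. The same holds for $v$, because $\n{v(t)}_{L^2}\leq CN_0\min\{1,t^{-\frac34}\}$. Hence
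\begin{equation}\label{eq:energy}
\int_0^t\n{(u\otimes u)(s)}_{L^1}\,ds\leq CN_0^2\min\{1,t\}.
\end{equation}
Theorem \ref{thm:lin}\,(1) with $m+1$ derivatives, together with \eqref{eq:D}, now gives
\begin{equation}\label{eq:far}
\n{\nabla^m\underline\cN(t)}_Y\leq CN_0^2\,t^{-\frac32(1-\frac1p)-\frac{m+1}2}\cD_Y(\Om t).
\end{equation}
If we first split off the factor $e^{\frac t4\Delta}$ and use \eqref{eq:heat} with $s=0$, the same argument gives
\begin{equation}\label{eq:far4}
\n{\underline\cN(t)}_{4,t}\leq CN_0^2\min\{1,t\}\,t^{-\frac{13}8}\cD_4(\Om t)
\leq CN_0^2\,t^{-\frac78}\cD_4(\Om t).
\end{equation}

\noindent{\it Step 2. A rough decay rate in $L^4$.}
We claim that
\begin{equation}\label{eq:rough}
W(t)\n{u(t)}_{4,t}\leq C(N_0+N_0^2),
\qquad W(t):=t^{\frac78}\jb{\Om t}^{\frac12}.
\end{equation}
The geometric mean of the two bounds in \eqref{eq:v}, with weights $1/4$ and $3/4$, gives $\n{v(t)}_{4,t}\leq CN_0t^{-\frac78}\cD_4(\Om t)^{\frac34}$. Since $\cD_4(\tau)\leq\cD_4(\tau)^{\frac34}\leq C\jb\tau^{-\frac12}$, this and \eqref{eq:far4} show that $v-\underline\cN$ satisfies \eqref{eq:rough}. For the remaining term, \eqref{eq:prod} and \eqref{eq:24} give
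\begin{align*}
\n{\overline\cN(t)}_{4,t}
&\leq C\n u_X\int_{t/2}^t(t-s)^{-\frac78}s^{-\frac18}\n{u(s)}_{4,s}\,ds\\
&\leq C\delta_0\sup_{t/2\leq s\leq t}\n{u(s)}_{4,s}.
\end{align*}
The quantity $Q(T):=\sup_{0<t\leq T}W(t)\n{u(t)}_{4,t}$ is finite for $T<\infty$, because $u\in X$. As $W(t)\leq3W(s)$ for $t/2\leq s\leq t$, we obtain
\[
Q(T)\leq C(N_0+N_0^2)+C\delta_0Q(T)
\]
with an absolute constant $C$. Choosing $C\delta_0\leq1/2$ proves \eqref{eq:rough}.

\noindent{\it Step 3. The estimate of $\overline\cN$.}
By \eqref{eq:22}, \eqref{eq:prod} and \eqref{eq:rough},
\[
\n{\overline\cN(t)}_{2,t}
\leq C\int_{t/2}^t(t-s)^{-\frac12}\n{u(s)}_{4,s}^2\,ds
\leq C(N_0^2+N_0^4)\,t^{-\frac54}\jb{\Om t}^{-1}.
\]
Then \eqref{eq:sob} gives
\[
\n{\nabla^m\overline\cN(t)}_Y\leq C(N_0^2+N_0^4)\,t^{-\frac32(1-\frac1p)-\frac{m+1}2}\jb{\Om t}^{-1}.
\]
Since $\jb{\Om t}^{-1}\leq\cD_Y(\Om t)$, this and \eqref{eq:far} prove the proposition.
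\end{proof}

The main results now follow by comparing the two terms in \eqref{eq:mild}.

\begin{proof}[Proof of Theorems \ref{thm:1} and \ref{thm:2}]
By Lemma \ref{lemm:GWP}, there is $\Om_0(u_0)>0$ such that $\n v_X\leq\delta_0$ whenever $|\Om|\geq\Om_0$. The same lemma gives existence and uniqueness. By Theorem \ref{thm:lin}\,(2) and Proposition \ref{prop:non},
\[
\frac{\n{\nabla^mu(t)}_Y}{t^{-\frac32(1-\frac1p)-\frac m2}\cD_Y(\Om t)}
\leq C\int_{\R^3}\min\Big\{1,\frac{|y|}{\sqrt t}\Big\}|u_0(y)|\,dy
+C\frac{N_0^2+N_0^4}{\sqrt t}
\]
for all $t>0$. The right-hand side does not depend on $\Om$. It tends to $0$ as $t\to\infty$ by dominated convergence, which proves Theorem \ref{thm:1}. It is also at most $C(\n{|x|u_0}_{L^1}+N_0^2+N_0^4)t^{-\frac12}$, which proves Theorem \ref{thm:2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
For $u_0=\varepsilon\phi$ with $0<\varepsilon\leq1$, we have $N_0\leq C\varepsilon$. If $\varepsilon$ is small, then $\n v_X\leq\delta_0$ for every $\Om\in\R$, and Lemma \ref{lemm:GWP} provides the global solution. For $t\geq1$, Theorem \ref{thm:low} and Proposition \ref{prop:non} give
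\[
\n{\nabla^mu(t)}_Y\geq(c\varepsilon-C\varepsilon^2)\,t^{-\frac32(1-\frac1p)-\frac{m+1}2}\cD_Y(\Om t).
\]
It remains to choose $\varepsilon_0$ so that $C\varepsilon_0\leq c/2$ for both $Y=L^p$ and $Y=L^{4,\infty}$.
\end{proof}

\end{document}
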